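\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bPhi}{\bm{\Phi}}

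\title{Optimal Johnson--Lindenstrauss Embeddings of\\ Kronecker Products in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kronecker product $x_1\otimes\cdots\otimes x_d$ with $x_k\in\R^{n_k}$ is described by $n=\sum_k n_k$ numbers. The Kronecker fast Johnson--Lindenstrauss transform embeds $p$ such vectors directly from their factors, but its dimension and cost grow exponentially with $d$. Tree sketches lower the cost to $d^2\eps^{-2}$ times a power of $\log p$. We show that these losses can be removed if the embedding is allowed to clip and normalize. For every $d$ and every $p$, we construct an oblivious nonlinear map that preserves all pairwise distances among $p$ Kronecker products up to $1\pm\eps$, has the optimal dimension $m=O(\eps^{-2}\log p)$, and takes
$\widetilde O(n+m+\min\{dm,\,n\eps^{-2}\})$
operations per point. At fixed distortion this is nearly linear in the input and output lengths. The same construction embeds \emph{all} Kronecker products at once with dimension and cost $\widetilde O(n\eps^{-2})$, and it extends to polynomial, Gaussian and compositional kernels. We also prove that every linear Johnson--Lindenstrauss transform with polynomially small failure probability, when applied by contracting a tensor network, costs $\widetilde\Omega(d^2\eps^{-2})$.
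\end{abstract}

\section{Introduction}

The Johnson--Lindenstrauss lemma \cite{JL84} maps any $p$ points of a Euclidean space into dimension $O(\eps^{-2}\log p)$ and changes their distances by a factor of at most $1\pm\eps$. In general this dimension cannot be improved, even by nonlinear maps \cite{LN17}. We study the cost of computing such an embedding when the points are \emph{Kronecker vectors}
\[
X=x_1\otimes\cdots\otimes x_d\in\R^N,\qquad x_k\in\R^{n_k},\qquad N=\prod_{k=1}^d n_k,\qquad n=\sum_{k=1}^d n_k,
\]
given by their factors. The natural goal is the dimension of the lemma at about the cost of reading the factors and writing the output.

\subsection{Review of Kronecker JL transforms}

A Johnson--Lindenstrauss transform (JLT) is a random linear map that nearly preserves the norm of each fixed vector with high probability. Fast JLTs mix the vector with random signs and a Fourier or Hadamard matrix before compressing it \cite{AC09,AL13,KW11}. The Kronecker fast JLT (KFJLT) mixes each factor separately and samples entries of the product. Jin, Kolda and Ward \cite{JKW21} proved that $\eps^{-2}\log^{2d-1}p$ samples suffice, up to smaller factors. Bamberger, Krahmer and Ward \cite{BKW22} lowered the exponent to $d$ and showed that it is sharp for this class of maps.

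Ahle et al.\ \cite{AKK20} avoid the exponential growth by merging the factors two at a time along a binary tree. Two losses remain. The product of two mixed coordinates has heavy tails, which costs additional powers of $\log p$. Moreover, the errors of the $d-1$ merges accumulate. Each merge therefore needs width about $d\eps^{-2}$, and the whole tree costs about $d^2\eps^{-2}$.

\subsection{Our contribution: the clipped Kronecker embedding}

We keep the tree and change the merge. Two unit vectors $u,v\in\R^w$ are combined by the \emph{clipped product}
\begin{equation}\label{eq:psi}
\Psi(u,v)=\nu(z),\qquad z(i)=\sqrt w\;\clip(\bU\bD_\xi u)(i)\cdot\clip(\bU\bD_\zeta v)(\pi(i)),\quad i\in[w].
\end{equation}
Here $\bU$ is a fast orthogonal matrix, $\xi,\zeta$ are random signs, and $\pi$ is a random permutation. The map $\clip$ caps the entries at a polylogarithmic multiple of $w^{-1/2}$, and $\nu$ rescales to unit length. Without $\clip$ and $\nu$, this is a variant of the degree-two KFJLT.

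Clipping removes the first loss. It changes the \emph{difference} of two inputs by a small fraction of that difference, however close they are, and it gives failure probability $\exp(-\eps^2w/\operatorname{polylog}w)$. Normalization removes the second loss. For unit vectors, an error of $e(1-|t|)$ in each inner product $t$ yields an error of the same form, \emph{with the same $e$}, after taking Kronecker products. Errors thus add over the $\log_2 d$ levels of the tree instead of over its nodes. Finally, a node with few factors below it sees a manifold of small dimension, so it can be narrow even when $p$ is enormous.

The result has optimal dimension and, at fixed distortion, nearly optimal cost (Theorem~\ref{thm:main}). The price is linearity. We show that a linear JLT cannot reach this cost through any tensor network (Theorem~\ref{thm:lower}). This also shows that the quadratic dependence on $d$ in \cite{AKK20} is optimal in that model.

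\subsection{Related work}

Malik and Becker \cite{MB20} analyze the KFJLT on Kronecker inputs. Beretta and Musco \cite{BM26} obtain nearly optimal Khatri--Rao subspace embeddings for fixed $d$, with bounds exponential in $d$. Tensor train sketches are analyzed in \cite{CDF26,CEMT26}, where bond dimension of order $d$ is required for particular random ensembles. Ma and Solomonik \cite{MS22} optimize the cost within a class of Gaussian tensor networks. Our lower bound makes no assumption on the network or on the distribution of its entries.

Bounded nonlinear features have been combined with tensor products before, in Valiant's use of sign sketches \cite{V15} and in the random features for compositional kernels of Daniely, Frostig, Gupta and Singer \cite{DFGS17}. Those methods control inner products additively, and sign sketches also alter the inner product. Relative error for the Gaussian kernel distance was obtained with dense random Fourier features in \cite{CP17,CJWW23}. Mahabadi, Silwal and Wagner \cite{MSW26} give nearly linear time features for radial kernels, with additive error and a dimension quadratic in $\log p$.

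For unstructured vectors, see \cite{JPSSS22,SX26} for fast embeddings of optimal or nearly optimal dimension. Our mixing step rests on the chaining estimate of Rudelson and Vershynin \cite{RV08} and on the sorted-block argument of Krahmer and Ward \cite{KW11}. The passage from a net to a manifold follows the approach of Baraniuk and Wakin \cite{BW09}.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:tree} derives the embedding theorems from a concentration bound for one clipped product (Proposition~\ref{prop:product}), which is proved in Section~\ref{sec:product}. Section~\ref{sec:lower} proves the lower bounds and lists what remains open. Appendix~\ref{app:linear} supplies an auxiliary linear map.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $y(I)$ and $\bA(I,J)$ for restrictions to index sets, and $\bD_y$ for the diagonal matrix with diagonal $y$. The matrix $\bH$ is the orthogonal Walsh--Hadamard matrix. A Rademacher vector has independent uniform $\pm1$ entries. The constants $c,C$, and those in $O(\cdot)$, are universal. The notation $\widetilde O$ hides a universal power of $\log(nm/\eps)$, so it hides powers of $\log\log p$ but not of $\log p$. Arithmetic operations, comparisons, square roots and random draws have unit cost.

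\section{Main results}\label{sec:main}

Throughout, $\Lambda_0$ is a sufficiently large universal constant.

\begin{theorem}\label{thm:main}
Fix $d\ge1$, dimensions $n_1,\dots,n_d$, an integer $p\ge2$, and $\eps,\eta\in(0,1/2)$. Put $\lambda=\log(2p/\eta)$, and let $\Lambda\ge\max\{\Lambda_0,\log(n\lambda/\eps)\}$ be an integer. There is a random map $f$ from the Kronecker vectors to $\R^m$, with $f(0)=0$ and
\[
m\le C\eps^{-2}\lambda,
\]
such that for every set $\sE$ of $p$ Kronecker vectors,
\begin{equation}\label{eq:jl}
\PP\Big(\|f(X)-f(X')\|^2=(1\pm\eps)\|X-X'\|^2\ \text{ for all }X,X'\in\sE\cup\{0\}\Big)\ge1-\eta-e^{-\Lambda}.
\end{equation}
Drawing $f$, and evaluating it from the factors of a vector, each take at most
\begin{equation}\label{eq:cost}
\Big(n+m+\eps^{-2}\sum_{k=1}^d\min\{n_k,\lambda\}\Big)\Lambda^{C}
\end{equation}
operations.
\end{theorem}

\begin{remark}
Neither constant depends on $d$. The term $e^{-\Lambda}$ comes from random choices whose success does not depend on $\sE$. Fixing one successful outcome of those choices removes it.
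\end{remark}

\begin{remark}
The map $f$ is defined on Kronecker vectors and is not linear. It serves tasks based on distances or inner products, such as neighbor search and kernel evaluation. It is not a subspace embedding, and it does not replace the KFJLT in sketched least squares.
\end{remark}

The construction also works without any bound on the number of points.

\begin{theorem}\label{thm:uniform}
Let $\eps\in(0,1/2)$, and let $\Lambda\ge\max\{\Lambda_0,\log(n/\eps)\}$ be an integer. There is a random map $f$, with output dimension and cost at most $n\eps^{-2}\Lambda^C$, such that with probability at least $1-e^{-\Lambda}$,
\[
\|f(X)-f(X')\|^2=(1\pm\eps)\|X-X'\|^2\qquad\text{for all Kronecker vectors }X,X'.
\]
\end{theorem}

The nonzero Kronecker vectors form a manifold of dimension $n-d+1$. So when all $n_k\ge2$ and $\eps$ is fixed, both bounds are optimal up to logarithms.

\subsection{Cost savings over linear transforms}

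Table~\ref{tab:cost} compares the constructions.

\begin{table}[ht]
\centering\small
\caption{Embedding $p$ Kronecker vectors, with factors hidden by $\widetilde O$ omitted.}\label{tab:cost}
\medskip
\begin{tabular}{llll}
\toprule
 & Linear & Dimension & Cost per point\\
\midrule
KFJLT \cite{JKW21,BKW22} & yes & $C_d\,\eps^{-2}\log^dp$ & $n+C_d\,\eps^{-2}\log^dp$\\
Tree sketch \cite{AKK20} & yes & $d\,\eps^{-2}\log^{O(1)}p$ & $(n+d^2\eps^{-2})\log^{O(1)}p$\\
Theorem~\ref{thm:main} & no & $m=O(\eps^{-2}\log p)$ & $n+m+\min\{dm,\,n\eps^{-2}\}$\\
\bottomrule
\end{tabular}
\end{table}

For a linear map $\bPhi:(\R^2)^{\otimes d}\to\R^m$ and $J\subset[d]$, let $\rank_J\bPhi$ be the rank of the unfolding that separates the input modes in $J$ from the other input modes and the output. Suppose that $\bPhi(x_1\otimes\cdots\otimes x_d)$ is computed by attaching the $x_k$ to a tensor network, possibly with cycles, and contracting two tensors at a time. The order of contraction defines a binary tree with leaves $1,\dots,d$. We identify a node with its set $J$ of leaves. The intermediate tensor at $J$ has at least $\rank_J\bPhi$ entries, so the cost is at least the sum of these ranks.

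\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1/2)$, $d\ge C\log(d/\eps)$ and $\eta\le(\eps/d)^C$. Let $\bPhi:(\R^2)^{\otimes d}\to\R^m$ be a random linear map, with $m$ arbitrary, such that each fixed $X\in\R^{2^d}$ satisfies $\|\bPhi X\|^2=(1\pm\eps)\|X\|^2$ with probability at least $1-\eta$. Then, with probability at least $1/2$, every binary tree $\mathcal T$ with leaves $1,\dots,d$ satisfies
\[
\sum_{J\in\mathcal T}\rank_J\bPhi\ \ge\ \frac{c\,d^2}{\eps^2\log^2(d/\eps)}.
\]
\end{theorem}

Larger $n_k$ are covered by restriction to two coordinates per factor. This theorem concerns transforms that are valid on all of $\R^N$, as the KFJLT and tree sketches are. Proposition~\ref{prop:stable} adds a lower bound in $\log p$ that uses only real Kronecker inputs.

\subsection{Applications to kernels}

A \emph{Kronecker circuit} is a directed acyclic graph with input vectors $x_1,\dots,x_d$ of total length $n$. Each other gate computes $Y\otimes Z$ or $aY\oplus bZ$ from two earlier values $Y,Z$, where $a,b$ are constants. The inner product of two outputs is a compositional kernel.

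\begin{theorem}\label{thm:circuit}
Consider a Kronecker circuit with $S$ gates, counting inputs, and depth $h\ge1$. Let $p,\eps,\eta,\lambda$ be as in Theorem~\ref{thm:main}, and let $\Lambda\ge\max\{\Lambda_0,\log(nS\lambda/\eps)\}$ be an integer. There is a random map from the inputs to $\R^m$, with $m\le C\eps^{-2}\lambda$, that satisfies \eqref{eq:jl} for the outputs of the circuit on any $p$ inputs. Its cost is at most $(n+Sh^2\eps^{-2}\lambda)\Lambda^C$.
\end{theorem}

Repeated squaring computes $x^{\otimes q}$ with $S,h=O(\log 2q)$. Distances for the polynomial kernel $\ip xy^q$ therefore embed in optimal dimension at cost $(n+m)\operatorname{polylog}(nmq/\eps)$.

The Gaussian kernel on a ball of radius $R\ge1$ follows. Let $t$ be the cosine of the angle between $(1,x/\sqrt q)$ and $(1,y/\sqrt q)$. For $q\ge CR^2$ we have $t>0$, and Lagrange's identity gives $1-t^2=q^{-1}\|x-y\|^2(1+O(R^2/q))$. Hence
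\[
1-t^q=\big(1+O(R^2/q)\big)\big(1-e^{-\|x-y\|^2/2}\big).
\]
Taking $q$ of order $R^2/\eps$ preserves Gaussian kernel distances with relative error $\eps$, in dimension $O(\eps^{-2}\lambda)$ and at cost $(n+m)\operatorname{polylog}(nmR/\eps)$.

\section{Bounding the distortion and cost in Theorem~\ref{thm:main}}\label{sec:tree}

\subsection{Preliminaries}

All dimensions below are at most $e^{4\Lambda}$, and we use $\Lambda\ge\Lambda_0$ to absorb constants. For each power of two $w$ in use we fix a \emph{mixer}. This consists of an orthogonal matrix $\bU\in\R^{w\times w}$, applicable in $O(w\log 2w)$ operations, and some auxiliary data. Lemma~\ref{lem:mixer} defines mixers and shows that random choices produce all of them except with probability $e^{-2\Lambda}$. We condition on this event.

To complete the definition \eqref{eq:psi}, let $\phi$ be the odd function whose derivative is $1$ on $[0,1]$, $2-t$ on $[1,2]$, and $0$ on $[2,\infty)$. Set
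\[
\tau=\frac{\Lambda^4}{\sqrt w},\qquad \clip(y)(i)=\tau\,\phi\Big(\frac{y(i)}{\tau}\Big),\qquad
\nu(z)=\begin{cases}z/\|z\|,&\|z\|^2\ge1/2,\\ z/\sqrt{\|z\|^4+1/4},&\|z\|^2<1/2.\end{cases}
\]
Both maps are odd and have bounded Lipschitz derivatives, and $\|\nu(z)\|\le1$. In \eqref{eq:psi} the Rademacher vectors $\xi,\zeta$ and the uniform permutation $\pi$ are independent. The map $\Psi$ is odd in each argument and costs $O(w\log 2w)$.

\begin{definition}
A pair $(u,u')$ of unit vectors is an \emph{$e$-copy} of a pair $(X,X')$ of unit vectors if
\[
|\ip u{u'}-\ip X{X'}|\le e\,\big(1-|\ip X{X'}|\big).
\]
\end{definition}

This relation is unchanged if $u'$ and $X'$ are both negated. It implies
\begin{equation}\label{eq:scale}
\|ru-r'u'\|^2=(1\pm e)\|rX-r'X'\|^2\qquad\text{for all }r,r'\ge0,
\end{equation}
because $\|rX-r'X'\|^2=(r-r')^2+2rr'(1-\ip X{X'})$.

\begin{lemma}\label{lem:copies}
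Let $e\le1$. Let $(u,u')$ and $(v,v')$ be $e$-copies of $(X,X')$ and $(Y,Y')$, respectively.
\begin{enumerate}
\item[(a)] $(u\otimes v,u'\otimes v')$ is an $e$-copy of $(X\otimes Y,X'\otimes Y')$.
\item[(b)] If $a^2+b^2=a'^2+b'^2=1$, then $(au\oplus bv,\,a'u'\oplus b'v')$ is an $e$-copy of $(aX\oplus bY,\,a'X'\oplus b'Y')$.
\item[(c)] A $\gamma$-copy of $(u,u')$ is an $e'$-copy of $(X,X')$, where $1+e'=(1+e)(1+\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_1=|\ip X{X'}|$ and $t_2=|\ip Y{Y'}|$. The error in (a) is at most
\[
e(1-t_1)t_2+e\,t_1(1-t_2)+e^2(1-t_1)(1-t_2)\le e(1-t_1t_2).
\]
The error in (b) is at most $e|aa'|(1-t_1)+e|bb'|(1-t_2)\le e(1-|aa'|t_1-|bb'|t_2)$, and the true inner product has magnitude at most $|aa'|t_1+|bb'|t_2$. Part (c) follows from $1-|\ip u{u'}|\le(1+e)(1-t_1)$.
\end{proof}

\subsection{Concentration inequalities}

In the next two statements $s\ge1$ is an integer and $\gamma\in(0,1/2)$. We have not optimized the powers of $\Lambda$.

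\begin{proposition}\label{prop:product}
Let $w$ be a power of two with $s\gamma^{-2}\Lambda^{33}\le w\le e^{4\Lambda}$, and fix unit vectors $u,u',v,v'\in\R^w$. With probability at least $1-Ce^{-s}$, the pair $(\Psi(u,v),\Psi(u',v'))$ is a $\gamma$-copy of $(u\otimes v,u'\otimes v')$, and both vectors $z$ in \eqref{eq:psi} satisfy $\|z\|^2\ge3/4$.
\end{proposition}

We also need an ordinary JLT for long factors and for the final compression.

\begin{proposition}\label{prop:linear}
Let $q+s\gamma^{-2}\le e^{3\Lambda}$. There is a random linear map $\bPhi:\R^q\to\R^m$, with $m\le Cs\gamma^{-2}$, that can be drawn and applied in $(q+m)\Lambda^C$ operations and has the following properties.
\begin{enumerate}
\item[(a)] Each fixed $u$ satisfies $\|\bPhi u\|^2=(1\pm\gamma)\|u\|^2$ with probability at least $1-3e^{-s}$.
\item[(b)] For fixed unit vectors $u,u'$, the pair $(\nu(\bPhi u),\nu(\bPhi u'))$ is a $\gamma$-copy of $(u,u')$ with probability at least $1-9e^{-s}$.
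\end{enumerate}
\end{proposition}

\subsection{From a net to all Kronecker vectors}

For $J\subset[d]$, let $\mathcal M_J$ be the product of the unit spheres of $\R^{n_k}$, $k\in J$. It lies in $\R^{n_J}$, where $n_J=\sum_{k\in J}n_k$. For $x\in\mathcal M_J$ write $X_J(x)=\bigotimes_{k\in J}x_k$. We call a map $F$ \emph{$e$-faithful} on a subset of $\mathcal M_J$ if $(F(x),F(x'))$ is an $e$-copy of $(X_J(x),X_J(x'))$ for all $x,x'$ in that subset.

\begin{lemma}\label{lem:net}
Let $F$ be defined on the product of the unit balls of $\R^{n_k}$, $k\in J$. Assume that $F$ is odd in each factor and has unit norm on $\mathcal M_J$. Assume also that its derivative has norm at most $K$ and is $K$-Lipschitz, where $K\ge d$. If $F$ is $e$-faithful on a $\rho$-net of $\mathcal M_J$, with $e\le1/2$ and $K\sqrt\rho\le c$, then it is $(e+CK\sqrt\rho)$-faithful on $\mathcal M_J$.
\end{lemma}

\begin{proof}
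The map $X_J$ obeys the same derivative bounds. Given $x,x'\in\mathcal M_J$, negate factors of $x'$ until every angle $\ell_k$ between $x_k$ and $x_k'$ is at most $\pi/2$. Let $\ell=(\sum_k\ell_k^2)^{1/2}$, which we may assume is positive. Now $\ip{X_J(x)}{X_J(x')}\ge0$, so it suffices to show that
\[
R(x,x')=\frac{\|F(x)-F(x')\|}{\|X_J(x)-X_J(x')\|}\qquad\text{satisfies}\qquad R(x,x')^2=1\pm(e+CK\sqrt\rho).
\]

Suppose first that $\ell\ge\sqrt\rho$. The squared denominator is $2-2\prod_k\cos\ell_k\ge2-2\exp(-\ell^2/2)\ge\rho/2$. Moving $x,x'$ to nearest net points changes the numerator and the denominator by at most $2K\rho$ each. On the net, $R^2=1\pm e$ by \eqref{eq:scale}. This proves the claim in this case.

If $\ell<\sqrt\rho$, let $g$ be the unit-speed geodesic in $\mathcal M_J$ with $g(0)=x$ and $g(\ell)=x'$. Since $\|g''\|\le1$, the curves $F\circ g$ and $X_J\circ g$ have $2K$-Lipschitz derivatives. Also $\|(X_J\circ g)'(0)\|=1$. Taylor's theorem gives
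\[
R(x,g(r))=\frac{\|(F\circ g)'(0)\|\pm Kr}{1\pm Kr}\qquad(0<r\le\sqrt\rho).
\]
At $r=\sqrt\rho$ the first case applies and gives $\|(F\circ g)'(0)\|^2=1\pm(e+CK\sqrt\rho)$. Taking $r=\ell$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Construction.}
Take a balanced binary tree with leaves $1,\dots,d$. Its height is at most $2\Lambda$. Put
\[
\gamma=\eps/\Lambda^2,\qquad s_*=\lceil2\lambda\rceil+2\Lambda,\qquad s_J=\min\{n_J\Lambda^4,\ s_*\},
\]
and let $w_J$ be the least power of two that is at least $s_J\gamma^{-2}\Lambda^{33}$. Call a node $J$ \emph{small} if $n_J\Lambda^4\le s_*$, and \emph{large} otherwise. Widths do not decrease toward the root, and the descendants of a small node are small.

We define maps $F_J$ into $\R^{w_J}$, using independent randomness at each node and padding with zeros as needed.
\begin{itemize}
\item At a small leaf, $F_{\{k\}}(x_k)=x_k$.
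\item At a large leaf, $F_{\{k\}}(x_k)=\nu(\bPhi x_k)$, with $\bPhi$ from Proposition~\ref{prop:linear} for the parameters $s_*,\gamma$.
\item At a node $J$ with children $J',J''$, we set $F_J=\Psi(F_{J'},F_{J''})$, using a clipped product of width $w_J$.
\end{itemize}
Each $F_J$ is odd in each factor. Let $\bPhi_{\rm out}$ be the map of Proposition~\ref{prop:linear} with parameters $\lceil2\lambda\rceil+2$ and $\eps/3$. Its output dimension is $m\le C\eps^{-2}\lambda$. Define
\[
f\big(r\,X_{[d]}(x)\big)=r\,\bPhi_{\rm out}F_{[d]}(x),\qquad r\ge0,\ x\in\mathcal M_{[d]}.
\]
A nonzero Kronecker vector determines its unit factors up to an even number of sign changes, so $f$ is well defined.

Define $e_j$ by $1+e_j=(1+\gamma)^{2j+1}$. Then $e_j\le\eps/3$ for $j\le2\Lambda$. We show by induction that a node $J$ of height $j$ is $e_j$-faithful on all of $\mathcal M_J$ if it is small, and on the unit factors of the points of $\sE$ if it is large. At each step we condition on the randomness of the descendants, so the inputs of the node are fixed vectors.

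\paragraph{Small nodes.}
Small leaves make no error. Let $J$ be a small internal node of height $j$. On pairs of vectors in the unit ball, a clipped product has a derivative whose norm and Lipschitz constant are at most $Q=e^{C\Lambda}$, with or without its final $\nu$. This holds for every outcome of the randomness. Let $A_j$ and $B_j$ bound the norm and the Lipschitz constant of the derivative of $F_J$ at height at most $j$. We may take $A_0=1$, $B_0=0$ and, by the chain rule,
\[
A_j=2QA_{j-1},\qquad B_j=4QA_{j-1}^2+2QB_{j-1}.
\]
Since $j\le2\Lambda$, both are at most $K=e^{C\Lambda^2}$. The same bound holds for the vector $z$ computed at $J$ before normalization.

Take a $\rho$-net of $\mathcal M_J$ with $\rho=e^{-\Lambda^3}$ and at most $(3\sqrt d/\rho)^{n_J}\le e^{2n_J\Lambda^3}$ points. Apply Proposition~\ref{prop:product}, with $s=n_J\Lambda^4$, to the outputs of the children at every pair of net points. The total failure probability is at most
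\[
C\exp(4n_J\Lambda^3-n_J\Lambda^4)\le e^{-3\Lambda}.
\]
Outside this event, Lemma~\ref{lem:copies}(a),(c) shows that $F_J$ is $e'$-faithful on the net, where $1+e'=(1+e_{j-1})(1+\gamma)$. Moreover $\|z\|^2\ge3/4$ on the net. Hence $\|z\|^2\ge1/2$ on all of $\mathcal M_J$, and $F_J$ has unit norm there. Since $CK\sqrt\rho\le\gamma$ and $e'+\gamma\le e_j$, Lemma~\ref{lem:net} completes the step. The small nodes together fail with probability at most $de^{-3\Lambda}\le e^{-2\Lambda}$.

\paragraph{Large nodes.}
Apply Proposition~\ref{prop:linear}(b) at a leaf, or Proposition~\ref{prop:product} at an internal node, to each pair of nonzero points of $\sE$, including equal pairs. Lemma~\ref{lem:copies}(a),(c) again completes the step. The total failure probability is at most $2d\,p^2\,Ce^{-s_*}\le\eta/2$.

\paragraph{Conclusion.}
By \eqref{eq:scale}, the vectors $rF_{[d]}(x)$ preserve all squared distances in $\sE\cup\{0\}$ up to $1\pm\eps/3$. They have at most $p^2$ differences up to sign. By Proposition~\ref{prop:linear}(a), $\bPhi_{\rm out}$ preserves these up to $1\pm\eps/3$, except with probability $\eta/2$. Adding the failure probabilities of the mixers and of the nodes gives \eqref{eq:jl}.

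For the cost, note that $s_J\le\Lambda^4\min\{n_J,\lambda\}\le\Lambda^4\sum_{k\in J}\min\{n_k,\lambda\}$. Nodes of equal depth are disjoint, so
\[
\sum_Jw_J\le\eps^{-2}\Lambda^{C}\sum_{k=1}^d\min\{n_k,\lambda\}.
\]
An internal node costs $O(w_J\Lambda)$. A leaf costs $(n_k+w_{\{k\}})\Lambda^C$, and $\bPhi_{\rm out}$ costs $(w_{[d]}+m)\Lambda^C$. Summing gives \eqref{eq:cost}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Set $s_J=n_J\Lambda^4$ at every node, so that every node is small, and omit $\bPhi_{\rm out}$. The argument for small nodes and \eqref{eq:scale} give the claim. The widths sum to at most $n\eps^{-2}\Lambda^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Use $s=s_*$, $\gamma=c\eps/h$, and a common width $w$ of order $s\gamma^{-2}\Lambda^{33}$. For each gate, store the exact norm of its value and a sketch of its direction. The norms take $O(1)$ operations at each non-input gate. A zero value needs no direction.

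At an input, apply $\nu\circ\bPhi$ to the normalized vector. At a product gate, apply $\Psi$. At a sum gate, concatenate the two sketches with the weights given by $a,b$ and the stored norms, and then apply $\nu\circ\bPhi$. Each gate uses fresh randomness. Propositions~\ref{prop:product} and~\ref{prop:linear} hold for arbitrary fixed inputs, so a value may be reused by several gates, or twice by the same gate.

Take a union bound over the $S$ gates and $p^2$ pairs. By Lemma~\ref{lem:copies}, the sketches at depth $j$ are $((1+\gamma)^{j+1}-1)$-copies of the true directions, except with probability $\eta/2$. Finish with $\bPhi_{\rm out}$ as before.
\end{proof}

\section{Bounding the probability in Proposition~\ref{prop:product}}\label{sec:product}

\subsection{Proof ingredients}

We use the following published facts. In the first four, $\xi$ is a Rademacher vector.
\begin{enumerate}
\item (Hoeffding.) $\PP(\ip\xi a>t)\le\exp(-t^2/(2\|a\|^2))$.
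\item (Hanson--Wright \cite{RV13}.) $\PP(|\xi^\top\bA\xi-\tr\bA|>t)\le2\exp(-c\min\{t^2/\|\bA\|_F^2,\,t/\|\bA\|\})$.
\item (Talagrand; see \cite[Chapter 4]{L01}.) If $g$ is convex and $L$-Lipschitz, then $\PP(g(\xi)>\E g(\xi)+tL)\le Ce^{-ct^2}$.
\item (Rudelson--Vershynin \cite{RV08}; see \cite[Lemma 12.36]{FR13}, applied to the rows of $\bH\in\R^{w\times w}$.) For $s\le w$, with the supremum over $s$-sparse unit vectors $a$,
\[
\E\sup_a\Big|\sum_i\xi(i)\,(\bH a)(i)^2\Big|\le C\sqrt{s/w}\,\log^2(2w).
\]
\item (Maurey; see \cite[Chapter 4]{L01}.) If a function $g$ of a uniform permutation of $[w]$ changes by at most $L$ under a transposition, then $\PP(|g-\E g|>t)\le2\exp(-ct^2/(wL^2))$.
\end{enumerate}

For a power of two $w$, identify $[w]$ with $\mathbb F_2^{\log_2w}$ in binary order, and let $\bT_a$ be the translation $(\bT_ay)(i)=y(i+a)$. Parts (b) and (c) of the next lemma are needed only in the appendix.

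\begin{lemma}\label{lem:mixer}
Let $w\le e^{4\Lambda}$ be a power of two, and let $b=\Lambda^{24}$. Put $\bU=\bH\bD_\chi\bH$ for a Rademacher vector $\chi$, and choose $a_1,\dots,a_b$ independently and uniformly. With probability at least $1-e^{-3\Lambda}$ the following hold, in which case we call these data a \emph{mixer}.
\begin{enumerate}
\item[(a)] $\|\bU(I,J)\|\le\Lambda^3\sqrt{s/w}$ whenever $|I|,|J|\le s\le w$.
\item[(b)] $\|\bU([m],j)\|^2\ge m/(2w)$ for all $j$ and all $m$ with $\Lambda^2\le m\le w$.
\item[(c)] The operator $b^{-1}\sum_j\bT_{a_j}$ has norm at most $\Lambda^{-11}$ on vectors with mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial if $2s>w$. Otherwise, since $\bU$ is symmetric, $\|\bU(I,J)\|$ is at most the supremum of $|a^\top\bU a|=|\sum_i\chi(i)(\bH a)(i)^2|$ over $2s$-sparse unit vectors $a$. Its expectation is at most $C\Lambda^2\sqrt{s/w}$ by fact 4. It is convex and $\sqrt{2s/w}$-Lipschitz in $\chi$, because $\|\bH a\|_\infty\le\sqrt{2s/w}$. By fact 3, part (a) fails for a given $s$ with probability at most $Ce^{-c\Lambda^2}$.

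The quantity in (b) is a quadratic form in $\chi$ whose matrix is $w^{-1}$ times a projection of rank $m$. By fact 2, it fails with probability at most $2e^{-cm}$. In (c), each nontrivial eigenvalue is an average of $b$ independent signs. By fact 1, its magnitude exceeds $\Lambda^{-11}$ with probability at most $2e^{-\Lambda^2/2}$. A union bound over these $O(w^2)$ events finishes the proof.
\end{proof}

There are $O(\Lambda)$ possible values of $w$, which gives the bound $e^{-2\Lambda}$ used in Section~\ref{sec:tree}.

We need the sorted-block estimate in the following form. If every $s$ columns of a matrix $\bA$ form a submatrix of norm at most $\mu$, and $g$ is a nonnegative vector, then
\begin{equation}\label{eq:blocks}
\|\bA\bD_g\bA^\top\|\le\mu^2\big(\|g\|_\infty+\|g\|_1/s\big).
\end{equation}
To see this, sort $g$ in decreasing order and cut it into blocks of size $s$. Each block contributes at most $\mu^2$ times its largest entry. After the first block, that entry is at most the average of the preceding block.

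Call a unit vector $y\in\R^w$ \emph{flat} if $\|y(I)\|\le\delta$ for all $|I|\le s$, where $\delta=\tau\sqrt s$. Let $\bar y$ denote $y$ with all entries of magnitude greater than $\tau$ replaced by zero. A flat vector has fewer than $s$ such entries, so $\|y-\bar y\|\le\delta$.

\begin{lemma}\label{lem:flat}
Let $s\le w$, and fix a mixer and a unit vector $u$. Then $\bU\bD_\xi u$ is flat with probability at least $1-e^{-s}$.
\end{lemma}

\begin{proof}
Put $\mu=\Lambda^3\sqrt{s/w}$. Write $u=u_0+u_1$, where $u_0$ consists of the $s$ largest entries in magnitude. Then $\|u_1\|_\infty^2\le1/s$. Any $s$ entries of $\bU\bD_\xi u_0$ have norm at most $\mu$.

For an $s$-sparse unit vector $a$, the Rademacher sum $\ip a{\bU\bD_\xi u_1}$ has variance at most $2\mu^2/s$. This is \eqref{eq:blocks} with $\bA=a^\top\bU$ and $g(i)=u_1(i)^2$. The sum therefore exceeds $5\mu\sqrt\Lambda$ with probability at most $e^{-6\Lambda s}$. Take a union bound over $1/2$-nets of the unit spheres on all supports of size $s$, which have at most $(5w)^s\le e^{5\Lambda s}$ points in total. With probability at least $1-e^{-s}$, any $s$ entries of $\bU\bD_\xi u$ then have norm at most $\mu(1+10\sqrt\Lambda)\le\Lambda\mu=\delta$.
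\end{proof}

\begin{lemma}\label{lem:normalize}
Let $X,X'$ be unit vectors with $\ip X{X'}\ge0$, and put $\theta=\|X-X'\|/2$. Suppose that $z_\pm=(z\pm z')/2$ satisfy
\begin{equation}\label{eq:three}
\big|\|z_+\|^2-(1-\theta^2)\big|\le\omega,\qquad\big|\|z_-\|^2-\theta^2\big|\le\omega\theta^2,\qquad|\ip{z_+}{z_-}|\le\omega\theta,
\end{equation}
where $\omega\le1/20$. Then $\|z\|^2,\|z'\|^2\ge3/4$, and $(\nu(z),\nu(z'))$ is a $C\omega$-copy of $(X,X')$.
\end{lemma}

\begin{proof}
Since $\theta^2\le1/2$, both squared norms are $1\pm3\omega$. Their difference is $4\ip{z_+}{z_-}$, so $\big|\|z\|-\|z'\|\big|\le3\omega\theta$. Therefore
\[
\|\nu(z)-\nu(z')\|^2=\frac{4\|z_-\|^2-(\|z\|-\|z'\|)^2}{\|z\|\,\|z'\|}=(1\pm C\omega)\,4\theta^2.
\]
This is the claim, because $4\theta^2=2-2\ip X{X'}$.
\end{proof}

\subsection{Notation}

By oddness we may assume $\ip u{u'}\ge0$ and $\ip v{v'}\ge0$. Write
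\[
u=\alpha_+u_++\alpha_-u_-,\quad u'=\alpha_+u_+-\alpha_-u_-,\qquad v=\beta_+v_++\beta_-v_-,\quad v'=\beta_+v_+-\beta_-v_-.
\]
Here $u_+,u_-$ are orthonormal, as are $v_+,v_-$. The coefficients are nonnegative, and $\alpha_+,\beta_+\ge1/\sqrt2$. With $\theta=\|u\otimes v-u'\otimes v'\|/2$ we have
\begin{equation}\label{eq:theta}
\theta^2=\alpha_+^2\beta_-^2+\alpha_-^2\beta_+^2,\qquad1-\theta^2=\alpha_+^2\beta_+^2+\alpha_-^2\beta_-^2,\qquad\alpha_-,\beta_-\le\sqrt2\,\theta.
\end{equation}
Let $y,y',y_\pm$ be the images of $u,u',u_\pm$ under $\bU\bD_\xi$. Let $q,q',q_\pm$ be the images of $v,v',v_\pm$ under $\bU\bD_\zeta$. Put
\[
a_\pm=\tfrac12\big(\clip(y)\pm\clip(y')\big),\qquad b_\pm=\tfrac12\big(\clip(q)\pm\clip(q')\big).
\]
The bilinear map $B(a,b)(i)=\sqrt w\,a(i)\,b(\pi(i))$ satisfies
\begin{equation}\label{eq:B}
\|B(a,b)\|\le\sqrt w\,\min\{\|a\|_\infty\|b\|,\ \|a\|\,\|b\|_\infty\},
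\end{equation}
because $\pi$ is a permutation. The two unnormalized outputs $z,z'$ in \eqref{eq:psi} have half-sum and half-difference
\begin{equation}\label{eq:zpm}
z_+=B(a_+,b_+)+B(a_-,b_-),\qquad z_-=B(a_+,b_-)+B(a_-,b_+).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:product}}

By Lemma~\ref{lem:flat}, the eight vectors $y,y',y_\pm,q,q',q_\pm$ are flat with probability at least $1-8e^{-s}$. Fix signs $\xi,\zeta$ for which this holds, and put $\omega=\Lambda^{16}\sqrt{s/w}\le\gamma/\sqrt\Lambda$.

\paragraph{Step 1: clipping makes a relative error.}
Let $I$ be the set of indices where $|y(i)|>\tau$ or $|y'(i)|>\tau$. Then $|I|\le2s$. Outside $I$ we have $a_\pm=\alpha_\pm y_\pm$. The function $\phi$ is odd, nondecreasing and $1$-Lipschitz, so $a_\pm(i)$ always lies between $0$ and $\alpha_\pm y_\pm(i)$. Thus
\[
\|a_\pm-\alpha_\pm y_\pm\|\le\alpha_\pm\|y_\pm(I)\|\le\sqrt2\,\alpha_\pm\delta.
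\]
The same holds for $b_\pm$, and so
\[
\|a_\pm-\alpha_\pm\bar y_\pm\|\le3\alpha_\pm\delta,\qquad\|b_\pm-\beta_\pm\bar q_\pm\|\le3\beta_\pm\delta,\qquad\|a_\pm\|_\infty,\|b_\pm\|_\infty\le2\tau.
\]
For $j,k\in\{+,-\}$, put $g_{jk}=B(\bar y_j,\bar q_k)$. Then
\[
B(a_j,b_k)-\alpha_j\beta_kg_{jk}=B(a_j,\,b_k-\beta_k\bar q_k)+B(a_j-\alpha_j\bar y_j,\,\beta_k\bar q_k).
\]
By \eqref{eq:B}, the right side has norm at most $9\sqrt w\,\tau\delta\beta_k\le\omega\beta_k$. Exchanging the roles of the two factors gives the bound $\omega\alpha_j$ as well. Hence, for every $\pi$,
\begin{equation}\label{eq:replace}
\|B(a_j,b_k)-\alpha_j\beta_kg_{jk}\|\le\omega\min\{\alpha_j,\beta_k\}.
\end{equation}

\paragraph{Step 2: the vectors $g_{jk}$ are nearly orthonormal.}
We have
\[
\ip{g_{jk}}{g_{j'k'}}=w\sum_i\bar y_j(i)\,\bar y_{j'}(i)\,\bar q_k(\pi(i))\,\bar q_{k'}(\pi(i)).
\]
Its expectation over $\pi$ is $\ip{\bar y_j}{\bar y_{j'}}\ip{\bar q_k}{\bar q_{k'}}$. This is within $4\delta\le\omega$ of $1$ if $(j,k)=(j',k')$, and within $4\delta$ of $0$ otherwise. Each term has magnitude at most $w\tau^4=\Lambda^{16}/w$, so a transposition changes the sum by at most $4\Lambda^{16}/w$. By fact 5, with probability at least $1-Ce^{-s}$, the Gram matrix of the four vectors $g_{jk}$ is within $C\omega$ of the identity.

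\paragraph{Step 3: normalization.}
Equations \eqref{eq:theta}, \eqref{eq:zpm} and \eqref{eq:replace} give
\begin{align*}
\|z_+-(\alpha_+\beta_+g_{++}+\alpha_-\beta_-g_{--})\|&\le2\omega,\\
\|z_--(\alpha_+\beta_-g_{+-}+\alpha_-\beta_+g_{-+})\|&\le\omega(\beta_-+\alpha_-)\le3\omega\theta.
\end{align*}
The two coefficient vectors here are orthogonal, with squared norms $1-\theta^2$ and $\theta^2$. Step 2 therefore yields \eqref{eq:three} with $C\omega$ in place of $\omega$. Since $\omega\le\gamma/\sqrt\Lambda$ and $\Lambda\ge\Lambda_0$, Lemma~\ref{lem:normalize} completes the proof.\qed

\section{Lower bounds and further discussions}\label{sec:lower}

\subsection{The cost of linearity in the degree}

We test a transform on a \emph{random product vector}, whose factors are independent and uniform on the unit sphere of $\mathbb C^2$. The first lemma says that a quadratic form of low rank must fluctuate on such a vector. It uses the standard expansion in purities of partial traces, as in \cite{HM13}.

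\begin{lemma}\label{lem:variance}
Let $\bM$ be a positive semidefinite Hermitian matrix on $(\mathbb C^2)^{\otimes b}$. Let $x$ be a random product vector, and put $Q=x^*\bM x$. Then $Q\le2^b\,\E Q$ and $\E Q^2\le(4/3)^b(\E Q)^2$. If $\rank\bM\le r$ and $b\ge18\log(8r)$, where $r\ge1$, then
\[
\operatorname{Var}Q\ge(\E Q)^2/(2r).
\]
\end{lemma}

\begin{proof}
We may assume $\tr\bM=1$. Then $Q\le1$ and $\E Q=2^{-b}$. Each factor satisfies $\E(x_kx_k^*)^{\otimes2}=(\mathrm{identity}+\mathrm{swap})/6$. Expanding the product gives
\[
\frac{\E Q^2}{(\E Q)^2}=\Big(\frac23\Big)^b\sum_{A\subset[b]}\tr\bM_A^2,
\]
where $\bM_A$ is the partial trace over the modes outside $A$. Since $\tr\bM_A^2\le1$, the upper bound follows.

For the lower bound, use $\tr\bM_A^2\ge1/\rank\bM_A$. Bound this rank by $2^{|A|}$ when $|A|\le b/2$, and by $r2^{b-|A|}$ otherwise. The ratio is then at least
\[
\PP\big(\mathrm{Bin}(b,\tfrac13)\le\tfrac b2\big)+\frac1r\,\PP\big(\mathrm{Bin}(b,\tfrac23)>\tfrac b2\big)\ge\big(1-e^{-b/18}\big)\Big(1+\frac1r\Big)\ge1+\frac1{2r},
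\]
by Hoeffding's inequality for the binomial distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $x$ be a random product vector with $d$ factors, and put
\[
q=\|\bPhi x\|^2=\|\bPhi\operatorname{Re}x\|^2+\|\bPhi\operatorname{Im}x\|^2.
\]
Jointly over $\bPhi$ and $x$, we have $|q-1|>\eps$ with probability at most $2\eta$. By Markov's inequality, with probability at least $1/2$ the map $\bPhi$ satisfies $\PP_x(|q-1|>\eps)\le4\eta$. Fix such a map and any tree $\mathcal T$. The truncation $\psi=\min\{q,2\}$ has
\begin{equation}\label{eq:psivar}
\E\psi\ge2/5,\qquad\operatorname{Var}\psi\le\eps^2+4\eta\le2\eps^2.
\end{equation}
We may assume that all ranks at nodes of $\mathcal T$ are at most $R=(d/\eps)^2$, since otherwise we are done. Put $b=\lceil18\log(8R)\rceil$. The hypothesis on $d$ gives $d\ge2b$.

\paragraph{Blocks.}
Repeatedly choose a lowest node $J_\ell$ with at least $b$ unassigned leaves, and assign those leaves to a block $B_\ell$. This gives distinct nodes $J_1,\dots,J_L$ and disjoint blocks with
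\[
b\le|B_\ell|<2b,\qquad B_\ell\subset J_\ell\subset B_1\cup\dots\cup B_\ell,\qquad L\ge d/(4b).
\]
Let $r_\ell=\rank_{J_\ell}\bPhi$. Reveal the factors block by block, and let $\Delta_\ell$ be the $\ell$th increment of the Doob martingale of $\psi$. We claim that $\E\Delta_\ell^2\ge1/(25r_\ell)$.

\paragraph{One increment.}
Write $x=u\otimes v\otimes y$ after reordering the modes. Here $u$ consists of the earlier blocks, $v$ of the block $B_\ell$, and $y$ of the remaining factors. Let $G$ be the event $\E_vq\le4$, which depends only on $(u,y)$. Outside $G$, the Paley--Zygmund inequality and Lemma~\ref{lem:variance} give $\PP_v(q>2)\ge\frac14(3/4)^{2b}$. Hence $\PP(G^c)\le16(4/3)^{2b}\eta$. On $G$ we have $q\le4^{b+1}$. It follows that
\[
|q\mathbf 1_G-\psi|\le2\cdot\mathbf 1_{G^c}+4^{b+1}\mathbf 1_{\{q>2\}},\qquad
\|q\mathbf 1_G-\psi\|_{L^2}\le16\cdot4^b\sqrt\eta\le\frac1{100\sqrt R}.
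\]
The last inequality holds by the hypothesis on $\eta$, because $4^b=(d/\eps)^{O(1)}$.

Put $Q=\E_y[q\mathbf 1_G]$. For fixed $u$, this is a positive semidefinite Hermitian form in $v$. All modes of $J_\ell\setminus B_\ell$ belong to $u$. So $\bPhi x$ depends on $v$ through $r_\ell$ linear forms that do not depend on $y$, and the form $Q$ has rank at most $r_\ell$. By Jensen's inequality, $\|Q-\E_y\psi\|_{L^2}\le1/(100\sqrt R)$. In particular $\E Q\ge1/3$. Lemma~\ref{lem:variance} now gives
\[
\|Q-\E_vQ\|_{L^2}^2\ge\frac{\E_u(\E_vQ)^2}{2r_\ell}\ge\frac1{18r_\ell}.
\]
Subtracting the mean over $v$ is a contraction on $L^2$, and $\Delta_\ell=\E_y\psi-\E_{v,y}\psi$. Thus
\[
\|\Delta_\ell\|_{L^2}\ge\frac1{\sqrt{18r_\ell}}-\frac1{100\sqrt R}\ge\frac1{5\sqrt{r_\ell}},
\]
as claimed.

\paragraph{Summation.}
Martingale increments are orthogonal, so \eqref{eq:psivar} gives $\sum_\ell1/r_\ell\le50\eps^2$. By Cauchy--Schwarz,
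\[
\sum_\ell r_\ell\ge\frac{L^2}{50\eps^2}\ge\frac{d^2}{800\,b^2\eps^2}.\qedhere
\]
\end{proof}

\subsection{The cost of linearity in the number of points}

A bilinear algorithm with $R$ products for a linear map $\bPhi$ on $\R^q\otimes\R^q$ is an identity
\[
\bPhi(x\otimes y)=\sum_{r=1}^R\ip{a_r}x\ip{b_r}y\,c_r.
\]
Define $\kappa\ge0$ by $\kappa^2\|\bPhi\|_F^2=\sum_r\|a_r\|^2\|b_r\|^2\|c_r\|^2$. On Gaussian inputs, $\kappa$ is the root mean square factor by which independent centered relative errors in the products are amplified. Sampling transforms such as the Hadamard KFJLT have $\kappa=1$.

\begin{proposition}\label{prop:stable}
For every $q$ there is a set of $p\le C^q$ unit Kronecker vectors in $\R^q\otimes\R^q$ with the following property. If a linear map $\bPhi$ satisfies $1/2\le\|\bPhi X\|^2\le2$ on this set, then every bilinear algorithm for $\bPhi$ has $R\kappa^2\ge q^2/16\ge c\log^2p$.
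\end{proposition}

\begin{proof}
Take the standard basis of $\R^q\otimes\R^q$ and all products of two points from a $1/4$-net of the sphere. Then $\|\bPhi\|_F^2\ge q^2/2$. The usual net argument gives $\|\bPhi(x\otimes y)\|\le2\sqrt2\,\|x\|\|y\|$ for all $x,y$. Therefore
\[
\|\bPhi\|_F^2=\sum_r\ip{c_r}{\bPhi(a_r\otimes b_r)}\le2\sqrt2\sum_r\|a_r\|\|b_r\|\|c_r\|\le\sqrt{8R}\,\kappa\,\|\bPhi\|_F.\qedhere
\]
\end{proof}

On the same set, Theorem~\ref{thm:main} preserves all norms and distances to constant accuracy with $\widetilde O(q)$ operations.

\subsection{What remains open}

Both lower bounds concern restricted models. Theorem~\ref{thm:lower} covers tensor network contractions, and its hard inputs are real and imaginary parts of complex Kronecker vectors. Proposition~\ref{prop:stable} says little about algorithms with heavy cancellation, for which $\kappa$ is large. We do not settle whether a linear map, evaluated by an unrestricted arithmetic circuit, can match Theorem~\ref{thm:main}. Also, for small $\eps$ the last term of \eqref{eq:cost} can exceed $n+m$. We do not know whether cost $\widetilde O(n+m)$ is possible uniformly in $\eps$.

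\appendix
\section{Proof of Proposition~\ref{prop:linear}}\label{app:linear}

We prove (a) first. Let $m$ be the least power of two that is at least $C_1s\gamma^{-2}$, for a large constant $C_1$. If $m<\Lambda^2$, take a dense matrix with independent entries $\pm m^{-1/2}$. It costs $O(q\Lambda^2)$ and satisfies (a) by the Hanson--Wright inequality.

Otherwise, pad the input to the least power of two $w\ge\max\{q,m\Lambda^{64}\}$, and take the mixer of that dimension. Let $\bA$ be the first $m$ rows of $\bU$ with each column rescaled to unit norm. The scales can be computed in $O(w\log w)$ operations, since $\bU(i,j)$ depends only on $i+j$ and $[m]$ is a subgroup. By Lemma~\ref{lem:mixer}(a),(b),
\begin{equation}\label{eq:A}
\|\bA\|^2\le2w/m,\qquad\|\bA(:,J)\|^2\le2\Lambda^6\quad\text{whenever }|J|\le m.
\end{equation}
With independent Rademacher vectors $\xi,\xi_1,\dots,\xi_b$ and $b=\Lambda^{24}$, define
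\[
\bPhi=\bA\bR\bU\bD_\xi,\qquad\bR=b^{-1/2}\sum_{j=1}^b\bD_{\xi_j}\bT_{a_j}.
\]
This map costs $(q+m)\Lambda^C$. Fix a unit vector $u$. By Lemma~\ref{lem:flat}, the vector $y=\bU\bD_\xi u$ is flat except with probability $e^{-s}$. Condition on such a $y$.

\paragraph{Large entries.}
The vector $\bR(y-\bar y)$ has at most $bm$ nonzero entries and norm at most $\sqrt b\,\delta$. Split its support into $b$ sets of size at most $m$. Then \eqref{eq:A} gives
\[
\|\bA\bR(y-\bar y)\|^2\le2b^2\Lambda^6\delta^2=2\Lambda^{62}s/w\le\gamma^2/100.
\]
Also $1-\gamma^2/100\le\|\bar y\|^2\le1$.

\paragraph{Small entries.}
Write $\bA\bR\bar y=\bM\zeta$, where $\zeta$ is the concatenation of $\xi_1,\dots,\xi_b$. Then
\[
\bM\bM^\top=\bA\bD_g\bA^\top,\qquad g=b^{-1}\sum_j\bT_{a_j}\bar y^2,
\]
where $\bar y^2$ is the entrywise square. Since $\bA$ has unit columns, $\|\bM\|_F^2=\|\bar y\|^2$. The mean entry of $g$ is at most $1/w$. Let $g_+$ be the positive part of $g$ minus its mean. Then $\|g_+\|_\infty\le\tau^2$, and Lemma~\ref{lem:mixer}(c) gives
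\[
\|g_+\|_1\le\sqrt w\,\Lambda^{-11}\|\bar y^2\|\le\sqrt w\,\Lambda^{-11}\tau=\Lambda^{-7}.
\]
By \eqref{eq:A} and \eqref{eq:blocks},
\[
\|\bM\|^2\le\frac2m+2\Lambda^6\Big(\frac{\Lambda^8}w+\frac{\Lambda^{-7}}m\Big)\le\frac3m.
\]
Thus $\|\bM^\top\bM\|\le3/m$ and $\|\bM^\top\bM\|_F^2\le3/m$. By the Hanson--Wright inequality, $\|\bA\bR\bar y\|^2=\|\bar y\|^2\pm\gamma/4$ except with probability $2e^{-c\gamma^2m}\le2e^{-s}$. Combining the two parts with the triangle inequality proves (a).

For (b), enlarge $C_1$ so that (a) holds with accuracy $c\gamma$. We may assume $\ip u{u'}\ge0$. Apply (a) to the unit vectors along $u+u'$ and $u-u'$ and to their sum. If $u=u'$, only the first is needed. Polarization gives \eqref{eq:three} for $z=\bPhi u$ and $z'=\bPhi u'$, with $\omega=2c\gamma$. Lemma~\ref{lem:normalize} then proves (b).\qed

\end{document}
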